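\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}
\usepackage{geometry}

\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\del}{\partial}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Stab}{Stab}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem*{question*}{Question}

\begin{document}

\title[Which faces are seen by veering triangulations]{Veering triangulations and the Thurston norm:\\ which faces are seen}
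\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landry showed that a veering triangulation in a closed hyperbolic 3-manifold carries exactly the taut surfaces lying over one face of the Thurston norm ball, and asked whether every taut surface arises in this way. We show that the answer is no: there are closed hyperbolic 3-manifolds of every positive first Betti number in which no veering triangulation carries any surface. We then show that the answer is yes when the fundamental group is residually torsion-free nilpotent. Consequently every closed hyperbolic 3-manifold has a finite cover in which finitely many veering triangulations compute the entire Thurston norm and carry every taut surface. Both results can be read as statements about pseudo-Anosov flows without perfect fits.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
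\section{Introduction}

Let $M$ be a closed, oriented, hyperbolic 3-manifold. An embedded oriented surface in $M$ is \emph{taut} if it realizes the Thurston norm $x$ of its homology class and has no nulhomologous component. Over a fibered face of the norm ball $B_x(M)$, the taut surfaces are the cross sections of a single pseudo-Anosov flow. In \cite{Lan22}, Landry showed that a \emph{veering triangulation} organizes the taut surfaces over a face in much the same way, whether or not the face is fibered. This paper is about which faces have such a triangulation.

We need a little notation. By a \emph{veering triangulation in $M$} we mean a veering triangulation $\tau$ of the exterior of a link in $M$ for which every meridian has at least three prongs. It has an Euler class $e_\tau\in H_1(M;\R)$, and $x$ agrees with $\langle -e_\tau,\cdot\rangle$ exactly on the cone over a face $\sigma_\tau$ of $B_x(M)$, which may be empty. Landry's theorem says that, up to isotopy, $\tau$ carries precisely the taut surfaces with class in $\cone(\sigma_\tau)$. How much of the norm this computes depends on the following question, which is raised in \cite[\S 1.3]{Lan22}.

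\begin{question*}
Is every taut surface in $M$ carried by a veering triangulation in $M$?
\end{question*}

Our first theorem says that the answer can be no for every taut surface in $M$ at once.

\begin{thm}\label{thma}
For each $b\ge1$ there are infinitely many closed, oriented, hyperbolic 3-manifolds $M$ with $b_1(M)=b$ in which every veering triangulation $\tau$ has $e_\tau=0$. In these manifolds no veering triangulation carries a surface, and every pseudo-Anosov flow with an almost transverse surface has perfect fits.
\end{thm}

Our second theorem gives an algebraic condition under which the answer is yes.

\begin{thm}\label{thmb}
Let $M$ be a closed, oriented, hyperbolic 3-manifold whose fundamental group is residually torsion-free nilpotent. Then every top-dimensional face of $B_x(M)$ is equal to $\sigma_\tau$ for some veering triangulation $\tau$ in $M$. Equivalently, the cone over every such face is dual to the cone spanned by the closed orbits of a pseudo-Anosov flow without perfect fits.
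\end{thm}

Every closed hyperbolic 3-manifold satisfies this hypothesis after passing to a finite cover, which gives the following.

\begin{cor}\label{corc}
Every closed hyperbolic 3-manifold has a finite cover $M'$ with the following property. In every finite cover $M''$ of $M'$, including $M'$ itself, there are veering triangulations $\tau_1,\dots,\tau_k$ such that
\[
x=\max_i\,\langle -e_{\tau_i},\cdot\rangle \quad\text{on } H_2(M'';\R),
\]
and every taut surface in $M''$ is carried by some $\tau_i$ up to isotopy.
\end{cor}

The two theorems have a common source. A flow without perfect fits cannot have closed orbits running in both directions along one free homotopy class. To build such a flow one has to choose directions for its closed orbits consistently, and in Theorem \ref{thmb} a conjugation-invariant ordering of $\pi_1(M)$ makes these choices. The manifolds of Theorem \ref{thma} contain a pair of pants whose three oriented boundary curves are freely homotopic. A product of three conjugates of one nontrivial element is then trivial, so no such ordering exists, and we turn this failure into an obstruction.

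Two things are left open. We do not decide whether the manifolds of Theorem \ref{thma} have flows without perfect fits whose Euler class is zero. We also do not know whether bi-orderability of $\pi_1(M)$ suffices in Theorem \ref{thmb}.

\subsection{Related work on flows}

Veering triangulations in $M$ correspond to pseudo-Anosov flows without perfect fits; see Theorem \ref{thm_dictionary}. Mosher \cite{Mos92} showed that such a flow represents a face of $B_x(M)$. Landry, Minsky and Taylor \cite{LMT24} extended the isotopy statement of \cite{Lan22} to transitive flows with perfect fits. These results start from a flow, whereas the Question starts from a surface. Our results relate to the known existence theorems as follows.

\begin{itemize}
\item By work of Gabai and Mosher \cite{Mos96}, which Landry and Tsang have been completing (see \cite{LT25}), every taut surface is almost transverse to a pseudo-Anosov flow. Theorem \ref{thma} shows that no choice in that construction, and no other construction, can always avoid perfect fits. Landry and Taylor \cite{LT26} proved that a flow without perfect fits is the only pseudo-Anosov flow almost transverse to a given finite depth foliation. That result concerns one foliation, while Theorem \ref{thma} concerns all taut surfaces in $M$.

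\item By Agol's work \cite{Ago08,Ago13}, a class in $H_2(M)$ lifts to the closure of a fibered cone in some finite cover, so its taut representatives lift to surfaces carried by a veering triangulation. This says nothing about the new classes in the cover. Corollary \ref{corc} treats all classes of the cover, including those over its nonfibered top-dimensional faces.
\end{itemize}

\subsection{Methods and outline}

The proof of Theorem \ref{thma} takes place on the sphere at infinity. By work of Fenley, the forward and backward endpoints of the orbits of a flow without perfect fits form two disjoint, invariant, path connected sets $Z^+$ and $Z^-$. This is the structure that Calegari and Loukidou \cite{CL24} call a \emph{zipper}. We describe a cobordism $L$ between genus two surfaces, with three marked oriented curves, such that a flow passing through $L$ must have the attracting fixed point of one of these curves in $Z^+$. The mirror image of $L$ forces the same conclusion with $Z^-$. If $M$ contains both, and the three curves are freely homotopic in $M$, then $Z^+$ meets $Z^-$.

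For Theorem \ref{thmb} we let the ordering choose every decomposition in a sutured hierarchy after the first. Working back up the hierarchy, we construct a quasimorphism that grows linearly along the orbits of a transverse flow. A theorem of Frankel and Landry \cite{FL25} replaces this flow by a pseudo-Anosov one, and the quasimorphism rules out perfect fits. The idea of getting a quasigeodesic flow from a hierarchy is due to Mosher \cite{Mos96} and Fenley--Mosher \cite{FM01}, and the link between quasimorphisms and zippers is developed in \cite{CL24}. We do not use the Gabai--Mosher theorem, and only Theorem \ref{thmb} and its corollary use \cite{FL25}.

Section \ref{sec_bkgd} states the results we quote. In Section \ref{sec_chords} we show how a transverse surface constrains $Z^+$. In Section \ref{sec_layer} we construct and analyze $L$, and in Section \ref{sec_proofa} we prove Theorem \ref{thma}. In Section \ref{sec_hier} we construct the ordered hierarchy and its quasimorphism, and in Section \ref{sec_proofb} we finish the proofs of Theorem \ref{thmb} and Corollary \ref{corc}.

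%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec_bkgd}

Throughout, $M$ is a closed, oriented, hyperbolic 3-manifold and $\Gamma=\pi_1(M)$. We identify $\wt M$ with $\HH^3$ and write $S^2$ for its sphere at infinity. Homology has real coefficients unless we say otherwise.

\subsection{Veering triangulations and flows}

The closed curves positively transverse to the 2-skeleton of a veering triangulation $\tau$ span a cone $\C_\tau\subset H_1(M)$. We write $\C_\tau^\vee\subset H_2(M)$ for the dual cone.

\begin{theorem}[Landry \cite{Lan22}]\label{thm_landry}
Let $\tau$ be a veering triangulation in $M$. Then $|\langle e_\tau,\alpha\rangle|\le x(\alpha)$ for all $\alpha\in H_2(M)$, and $\cone(\sigma_\tau)=\C_\tau^\vee$. A surface is carried by $\tau$ up to isotopy if and only if it is taut and its class lies in $\cone(\sigma_\tau)$.
\end{theorem}

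An oriented surface is \textbf{almost transverse} to a pseudo-Anosov flow if, up to isotopy, it is positively transverse to a dynamic blowup of the flow. We only need to know that a map homotopic to the identity collapses the blowup to the original flow, taking oriented orbits onto oriented orbits.

The next theorem is due to Agol--Gu\'eritaud in one direction and to Schleimer--Segerman and Agol--Tsang in the other. See \cite{LMT23,AT24,Tsa23} for the correspondence and for (a) and (b), and \cite[Theorem E]{LMT24} for (c).

\begin{theorem}\label{thm_dictionary}
A pseudo-Anosov flow $\phi$ on $M$ without perfect fits determines a veering triangulation $\tau$ in $M$, whose link is the union of the singular orbits. Every veering triangulation in $M$ arises in this way. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\C_\tau$ is the cone spanned by the closed orbits of $\phi$;
\item $e_\tau$ is Poincar\'e dual to the Euler class of the normal bundle of $\phi$;
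\item a surface is carried by $\tau$ up to isotopy if and only if it is almost transverse to $\phi$.
\end{enumerate}
\end{theorem}

An oriented plane field on an orientable 3-manifold has even Euler class. So (b) implies that $\langle e_\tau,[S]\rangle$ is an even integer for every closed oriented surface $S$.

\subsection{Quasigeodesic flows}

A nonsingular flow on $M$ is \textbf{quasigeodesic} if its lifted orbits are uniform quasigeodesics in $\HH^3$. The forward and backward endpoints of the orbit through a point then define continuous equivariant maps $e^\pm\colon\HH^3\to S^2$. We write
\[
Z^+=e^+(\HH^3),\qquad Z^-=e^-(\HH^3).
\]
These sets are nonempty, path connected and $\Gamma$-invariant. Reversing the flow exchanges them.

\begin{theorem}[Fenley \cite{Fen12,Fen16}]\label{thm_fenley}
Let $\phi$ be a pseudo-Anosov flow on $M$.
\begin{enumerate}[label=(\alph*)]
\item If $\phi$ has no perfect fits, then it is quasigeodesic and $Z^+\cap Z^-=\varnothing$.
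\item If $\phi$ has perfect fits, then a positive iterate of some closed orbit is freely homotopic to a negative iterate of some closed orbit.
\end{enumerate}
\end{theorem}

The main theorem of \cite{FL25} takes a quasigeodesic flow $\Phi$ and produces a quasigeodesic pseudo-Anosov flow, onto which a closed invariant set of $\Phi$ is semiconjugated by a map homotopic to the inclusion. We use only the following consequence.

\begin{theorem}[Frankel--Landry \cite{FL25}]\label{thm_fl}
Let $\Phi$ be a quasigeodesic flow on $M$. Then there is a quasigeodesic pseudo-Anosov flow $\phi$ on $M$ such that each lifted orbit of $\phi$ has the same ordered pair of endpoints as some lifted orbit of $\Phi$.
\end{theorem}

\subsection{Sutured manifolds and their groups}

We use the language of taut sutured manifolds and their decompositions from \cite{Gab83}.

\begin{theorem}[Gabai]\label{thm_gabai}
Connected taut sutured manifolds have a complexity, with values in a well-ordered set, with the following property. Suppose that $Y$ is connected and taut and is not a product, and let $w\in H^1(Y;\Z)$ be nonzero. Then $Y$ can be decomposed along a surface dual to $w$ so that each component of the result is taut, is $\pi_1$-injective in $Y$, and has smaller complexity than $Y$.
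\end{theorem}

For the existence of the surface see \cite[Lemma 0.7]{Gab87a} or \cite[Theorem 2.6]{Sch89}. The complexity is defined in \cite[\S4]{Gab83}, and its behavior under decomposition along a connected surface is stated in \cite[\S3]{FK14}. For a disconnected surface one decomposes along one component at a time, starting with a homologically nontrivial one. The intermediate manifolds are taut by \cite[Lemma 3.5]{Gab83}.

We also use the following standard facts about Kleinian groups. Let $Y\subset M$ be a compact, connected, $\pi_1$-injective submanifold. Then $\pi_1(Y)$ is quasiconvex in $\Gamma$ unless it is a virtual fiber subgroup. Suppose that it is quasiconvex with limit set $\Lambda_Y$, and that $\del Y$ is incompressible. Then $S^2-\Lambda_Y$ is equivariantly identified with $\del\wt Y$. Its components are open disks, each bounded by the limit circle of the corresponding component of $\del\wt Y$.

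%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positive arcs and transverse surfaces}\label{sec_chords}

In this section $\phi$ is a pseudo-Anosov flow on $M$ without perfect fits. A \textbf{positive arc} is an embedded compact arc contained in $Z^+$.

\begin{lemma}\label{lem_tree}
Any two distinct points of $Z^+$ are the endpoints of a unique positive arc.
\end{lemma}

\begin{proof}
An arc exists because $Z^+$ is path connected. If there were two, then $Z^+$ would contain a Jordan curve. The set $Z^-$ is dense, because $\Gamma$ acts minimally on $S^2$, so it would have points on both sides of this curve. This is impossible, since $Z^-$ is connected and disjoint from $Z^+$.
\end{proof}

Let $S\subset M$ be a connected, cooriented, quasi-Fuchsian surface and let $\wt S$ be a lift to $\HH^3$. The limit circle of $\wt S$ bounds two open disks. We write $D^+(\wt S)$ for the one on the positive side of $\wt S$, and $D^-(\wt S)$ for the other.

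\begin{lemma}[no chords]\label{lem_chords}
Suppose that $S$ is almost transverse to $\phi$, and write $D^\pm=D^\pm(\wt S)$. Then $Z^+$ meets the closure of $D^+$. A positive arc with both endpoints outside $D^-$ is disjoint from $D^-$.
\end{lemma}

\begin{proof}
Make $S$ positively transverse to a dynamic blowup of $\phi$. Let $E^\pm$ be the sets of forward and backward endpoints of the lifted orbits through $\wt S$. These are continuous images of $\wt S$, so they are connected, and they are invariant under $\Stab(\wt S)$. The collapsing map shows that $E^\pm\subset Z^\pm$. An orbit crosses $\wt S$ at most once, so $E^\pm$ lies in the closure of $D^\pm$. This proves the first claim.

Suppose that a positive arc has both endpoints outside $D^-$ and meets $D^-$. Then it has a subarc $a$ whose interior is in $D^-$ and whose endpoints are distinct points of $\del D^-$. The complement of $a$ in the closure of $D^-$ has two components, and each contains an open arc of $\del D^-$. By invariance, $E^-$ accumulates on every point of $\del D^-$, so it meets both components. But $E^-$ is connected, and it is disjoint from $a$ because $Z^-\cap Z^+=\varnothing$. This is a contradiction.
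\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A layer that orients a curve}\label{sec_layer}

\subsection{The handlebody}

Indices in this section are taken mod 3. Start with a ball, and place three disjoint disks $\Delta_1,\Delta_2,\Delta_3$ on the equator of its boundary so that they are permuted by a rotation $\rho$ of order three. Join $\Delta_i$ to $\Delta_{i+1}$ by a thin rectangle $r_i$ along the equator. The rest of the boundary sphere consists of a northern hexagon $h$ and a southern hexagon $h'$. The circle $\del\Delta_i$ is divided into four arcs, which lie on $h$, $r_i$, $h'$ and $r_{i-1}$ in this cyclic order.

Take two oriented copies $B^h$ and $B^r$ of this ball. The hexagons of $B^h$ and the rectangles of $B^r$ will be called \textbf{top} pieces. The rectangles of $B^h$ and the hexagons of $B^r$ are \textbf{bottom} pieces. Glue $\Delta_i\subset B^h$ to $\Delta_i\subset B^r$ by an orientation-reversing homeomorphism that matches arcs with arcs, according to the rule
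\begin{equation}\label{eq_rule}
\text{across }\Delta_i,\qquad h\subset\del B^h\text{ meets }r_i\subset\del B^r,\qquad h'\subset\del B^h\text{ meets }r_{i-1}\subset \del B^r .
\end{equation}
Choose the three gluings to commute with $\rho$. The result is a genus two handlebody $G$. Bottom pieces are glued to bottom pieces. They satisfy the same rule with $B^h$ and $B^r$ exchanged, possibly after interchanging the names of the two bottom hexagons.

The top pieces form a surface $P$, consisting of the two hexagons joined by three bands. The bands occur in opposite cyclic orders around $h$ and $h'$, so $P$ is a pair of pants. Likewise the bottom pieces form a pair of pants. We orient the boundary curves $c_1,c_2,c_3$ of $P$ so that $c_i$ has the itinerary
\begin{equation}\label{eq_cuff}
h\xrightarrow{\ \Delta_i\ }r_i\xrightarrow{\ \Delta_{i+1}\ }h'\xrightarrow{\ \Delta_i\ }r_{i-1}\xrightarrow{\ \Delta_{i-1}\ }h .
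\end{equation}
The rotation $\rho$ permutes these oriented curves and preserves the orientation of $P$. Hence they form the oriented boundary of $P$, for one of its two orientations.

The universal cover $\wt G$ is a union of \textbf{balls}, the lifts of $B^h$ and $B^r$. They are glued along lifts of the $\Delta_i$ in the pattern of a trivalent tree. We label each lifted disk by its index $i$.

\begin{lemma}\label{lem_pants}
The inclusion of either pair of pants in $G$ is $\pi_1$-injective and is an isomorphism on rational homology. Two distinct lifts of the same pair of pants pass through at most four common balls.
\end{lemma}

\begin{proof}
By symmetry we may consider $P$. Each top piece meets each disk in at most one arc. So a spine of $P$ immerses in the theta graph dual to the disks, which gives injectivity. Let $\varepsilon_i$ be the edge of the theta graph dual to $\Delta_i$, directed from $B^h$ to $B^r$. Then $[c_i]=2\varepsilon_i-\varepsilon_{i+1}-\varepsilon_{i-1}$, and these classes span $H_1(G;\Q)$.

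Each lift of $P$ passes through a subtree of balls. Suppose that two distinct lifts pass through a common lift of $B^h$, as $h$ and $h'$. Across the disk labeled $i$ they become $r_i$ and $r_{i-1}$, and these leave the next ball through different disks. So the common balls are this lift of $B^h$ and its three neighbors. If two lifts pass through a common lift of $B^r$, then their rectangles share a disk, and so they also pass through a common lift of $B^h$.
\end{proof}

\subsection{The layer}

Thicken each $c_i$ to an annulus in $\del G$. Let $P'$ be another pair of pants. Glue $P'\times[0,1]$ to $G$ by identifying $\del P'\times[0,1]$ with the three annuli, so that $P'\times\{1\}$ is adjacent to $P$ and the result is orientable. We call the result the \textbf{layer} $L$. Its boundary consists of two genus two surfaces, the \textbf{top} $P\cup(P'\times\{1\})$ and the \textbf{bottom}.

\begin{lemma}\label{lem_layer}
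The layer is irreducible and atoroidal, has incompressible boundary, and contains no essential annulus with both ends on the same boundary component. The inclusion of either boundary component is an isomorphism on rational homology.
\end{lemma}

\begin{proof}
The layer is obtained by gluing two handlebodies along incompressible annuli, so it is irreducible. Let $\Sigma$ be its top; the argument for the bottom is the same. Then $L$ deformation retracts to $\Sigma\cup_P G$. The homological claim follows by excision, and
\[
\pi_1(L)=\pi_1(\Sigma)*_{\pi_1(P)}\pi_1(G).
\]
By Lemma \ref{lem_pants}, $\pi_1(P)$ is malnormal in $\pi_1(G)$. So in the Bass--Serre tree, two distinct edges at a $G$-vertex have trivially intersecting stabilizers. It follows that $\pi_1(\Sigma)$ is malnormal in $\pi_1(L)$, and that $\pi_1(L)$ contains no $\Z^2$.
\end{proof}

The rest of this section proves the following proposition. It does not involve the orientation of $M$, so it applies equally to the mirror image of $L$.

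\begin{proposition}\label{prop_orient}
Suppose that $L$ is embedded in $M$ with incompressible boundary. Coorient its top out of $L$ and its bottom into $L$. Let $\phi$ be a pseudo-Anosov flow without perfect fits to which each of these two surfaces is almost transverse. Then for some $i$, every element of $\Gamma$ representing the oriented curve $c_i$ has its attracting fixed point in $Z^+$.
\end{proposition}

\subsection{Plates}\label{sec_plates}

Assume the hypotheses of Proposition \ref{prop_orient}, and fix lifts $\wt G\subset\wt L\subset\HH^3$. Since $L$ is not an $I$-bundle, the groups of $L$, of $G$ and of the two boundary surfaces are quasiconvex. We identify $S^2-\Lambda_L$ with $\del\wt L$. A lift $\wt\Sigma$ of the top corresponds to the disk $D^+(\wt\Sigma)$, which we call an \textbf{upper disk}. A lift $\wt\Sigma$ of the bottom corresponds to $D^-(\wt\Sigma)$, which we call a \textbf{lower disk}. Define
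\[
\mc Z=Z^+-\bigcup\{\text{lower disks}\}.
\]
This set is invariant under $\pi_1(L)$. By Lemma \ref{lem_chords}, it contains the positive arc joining any two of its points.

Each lift to $\del\wt G$ of one of the three annuli is a properly embedded strip in $\wt L$. It has one edge in an upper disk and one edge in a lower disk. These edges and their two common limit points form a Jordan curve in $S^2$. We call the disk bounded by this curve, on the side away from $\wt G$, a \textbf{lune}. Thus $S^2$ is obtained from $\del\wt G\cup\Lambda_G$ by replacing each strip with its lune.

We replace arcs across strips by arcs across lunes, equivariantly. Then the boundary of each lifted disk $\wt\Delta_i$ becomes a Jordan curve in $S^2-\Lambda_G$, which we call a \textbf{circle} and label by $i$. The circles are disjoint. They separate $\Lambda_G$ in the same way that the edges of the trivalent tree separate its ends. Each ball corresponds to a region of $S^2$ bounded by three circles.

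A \textbf{plate} is the closure in $S^2$ of the union of a lift of $P$ to $\del\wt G$ with all of its adjacent lunes. We record four properties.
\begin{enumerate}[label=(\roman*)]
\item Distinct plates are disjoint. Each lune is adjacent to only one lift of $P$, and distinct lifts of $P$ have no common limit point by Lemma \ref{lem_pants}.
\item The set $\mc Z$ lies in the union of $\Lambda_G$ and the plates, because the lifts of the bottom pair of pants lie in lower disks.
\item The frontier of a plate $T$ consists of $T\cap\Lambda_G$ and the lower edges of its lunes. So $\mc Z$ meets this frontier only in $T\cap \Lambda_G$.
\item Each circle meets exactly two plates. The region of a lift of $B^h$ meets exactly two plates, and the region of a lift of $B^r$ meets exactly three.
\end{enumerate}

\begin{lemma}\label{lem_plate}
For each plate $T$, the set $\mc Z\cap T$ is nonempty and contains the positive arc joining any two of its points.
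\end{lemma}

\begin{proof}
Let $\wt\Sigma$ be the lift of the top of $L$ that contains the lift of $P$ in $T$. The closure of the upper disk $D^+(\wt\Sigma)$ lies in $T$ and misses every lower disk. So $\mc Z\cap T$ is nonempty by Lemma \ref{lem_chords}.

Suppose that the positive arc joining two points of $\mc Z\cap T$ leaves $T$. It lies in $\mc Z$, so by (iii) it has a subarc with interior outside $T$ and endpoints in $T\cap\Lambda_G$. These endpoints are on the limit circle of $\wt\Sigma$. The interior misses the closure of $D^+(\wt\Sigma)$, so it lies in $D^-(\wt\Sigma)$. This contradicts Lemma \ref{lem_chords}, applied to the top of $L$.
\end{proof}

\subsection{Bridges}

Let $T$ and $T'$ be distinct plates. A \textbf{bridge} from $T$ to $T'$ is an arc in $\mc Z$ that starts in $T$, ends in $T'$, and has interior disjoint from $T\cup T'$. A bridge exists because the plates are disjoint closed sets that both meet $\mc Z$. It is unique by Lemmas \ref{lem_tree} and \ref{lem_plate}. By (iii), its endpoints lie in $\Lambda_G$.

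\begin{proof}[Proof of Proposition \ref{prop_orient}]
Let $v$ be a lift of $B^h$, and let $T$ and $T'$ be the plates that pass through it as $h$ and $h'$. Let $a$ be the bridge from $T$ to $T'$. By (ii) and (iv), $\mc Z$ meets the closed region of $v$ only in $T\cup T'$. So $a$ lies entirely beyond one of the three circles around $v$. Let $i$ be the label of this circle. The group $\pi_1(G)$ acts transitively on the lifts of $B^h$, preserving labels and $\mc Z$. Since bridges are unique, \emph{the label $i$ does not depend on $v$}.

Let $\xi\in T\cap\Lambda_G$ be the initial point of $a$. We locate $\xi$ by following $T$ through the tree.

Beyond the circle labeled $i$ there is a lift $u$ of $B^r$. By \eqref{eq_rule}, the plates $T$ and $T'$ pass through $u$ as $r_i$ and $r_{i-1}$. Let $T''$ be the plate that passes through $u$ as $r_{i+1}$. The plate $T$ leaves $u$ through the circle $J$ labeled $i+1$, so $\xi$ lies beyond $J$. The plate $T'$ leaves $u$ through the circle labeled $i-1$, so the other endpoint of $a$ does not lie beyond $J$. Hence the interior of $a$ crosses $J$.

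The two plates that meet $J$ are $T$ and $T''$, and the interior of $a$ misses $T$. So $a$ meets $T''$, and an initial segment of $a$ is the bridge from $T$ to $T''$. These are the two plates through the lift $v_1$ of $B^h$ just beyond $J$, and $T$ passes through $v_1$ as $h'$. By the first paragraph, this initial segment lies beyond the circle of $v_1$ labeled $i$. In particular $\xi$ does.

We now repeat the argument with $v_1$ in place of $v$. This time $T$ passes through the next lift of $B^r$ as $r_{i-1}$, and it leaves through the circle labeled $i-1$. It then enters a lift $v_2$ of $B^h$ as $h$, and an initial segment of $a$ is the bridge between the two plates through $v_2$. We are back in the starting configuration.

By induction, $\xi$ is the endpoint of the ray in the tree that starts at $v$ and crosses circles labeled
\[
i,\ i+1,\ i,\ i-1,\ i,\ i+1,\ i,\ i-1,\ \dots
\]
By \eqref{eq_cuff}, this ray follows a lift of $c_i$ in its positive direction. So $\xi$ is the attracting fixed point of an element representing $c_i$. Since $\xi\in Z^+$ and $Z^+$ is $\Gamma$-invariant, the proposition follows.
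\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Manifolds with no carried surfaces}\label{sec_proofa}

Let $DL=L\cup\overline L$ be the double of $L$ along its top. We call the common top of the two halves the \textbf{middle surface}. The oriented curves $c_1,c_2,c_3$ lie on the middle surface, and they are the same oriented curves for both halves.

\begin{theorem}[local obstruction]\label{thm_local}
Suppose that $DL$ is embedded in $M$, that its middle surface $S$ is not nulhomologous, and that the oriented curves $c_1,c_2,c_3$ are freely homotopic to one another in $M$. Then $\langle e_\tau,[S]\rangle=0$ for every veering triangulation $\tau$ in $M$.
\end{theorem}

\begin{proof}
The surface $S$ and the two boundary components of $DL$ are homologous surfaces of genus two. Since $M$ is hyperbolic and $[S]\ne0$, we have $x([S])=2$. So all three surfaces are taut, and hence incompressible.

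The pairing $\langle e_\tau,[S]\rangle$ is even and has absolute value at most $2$. Suppose that it is not zero. Then we can orient $S$ so that $[S]\in\cone(\sigma_\tau)$. Orient the other two surfaces to be homologous to $S$. By Theorems \ref{thm_landry} and \ref{thm_dictionary}, each of the three is almost transverse to the flow $\phi$ associated to $\tau$. Exchanging the two halves if necessary, we may assume that the coorientation of $S$ points out of $L$ and into $\overline L$.

Apply Proposition \ref{prop_orient} to $L$ and $\phi$. For some $i$, the elements representing $c_i$ have their attracting fixed points in $Z^+$. Now apply it to $\overline L$ and the reverse of $\phi$. For some $j$, the elements representing $c_j$ have their attracting fixed points in $Z^-$. Since $c_i$ and $c_j$ are freely homotopic, the same elements of $\Gamma$ represent both. So $Z^+\cap Z^-\ne\varnothing$, contradicting Theorem \ref{thm_fenley}(a).
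\end{proof}

It remains to construct hyperbolic manifolds in which such surfaces span $H_2$.

Let $\Sigma$ be one boundary component of $DL$. It is a union of two pairs of pants along parallel copies of $c_1,c_2,c_3$. Form a manifold $C$ by attaching a solid torus to $\Sigma\times[0,1]$, as follows. Annular neighborhoods of the three curves in $\Sigma\times\{1\}$ are glued to three disjoint longitudinal annuli in the boundary of the solid torus. We require that the three oriented curves all run in the same direction along the solid torus, and that $C$ be orientable. The new boundary component again consists of the two pairs of pants joined by three annuli, so it has genus two. Let
\[
N=DL\cup_{\Sigma\times\{0\}}C .
\]
The oriented curves $c_1,c_2,c_3$ are freely homotopic in $N$.

\begin{lemma}\label{lem_N}
The manifold $N$ is irreducible and atoroidal and has incompressible boundary. The group $H_2(N;\Q)$ is one-dimensional, spanned by the middle surface of $DL$.
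\end{lemma}

\begin{proof}
The manifold $C$ is a book of $I$-bundles whose two pages are pairs of pants, attached to one solid torus along six longitudinal annuli. So it is irreducible and atoroidal, with incompressible boundary. By Lemma \ref{lem_layer}, $N$ is a stack of three irreducible, atoroidal pieces glued along incompressible surfaces, and $C$ is at one end of the stack.

Suppose that $N$ contains an incompressible torus. Isotope it to meet the two gluing surfaces minimally. It cannot lie in a single piece. Consider the piece farthest from $C$ that it meets. This piece is a layer, and the torus meets it in essential annuli with both ends on the same boundary component. This contradicts Lemma \ref{lem_layer}.

By Lemma \ref{lem_layer}, $H_2(N;\Q)\cong H_2(C;\Q)$. The boundary of each page of $C$ runs three times around the solid torus. So the 2-cycles of $C$ are the multiples of $\Sigma$.
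\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
We first close up $N$ by attaching $\Sigma\times[0,1]$ to its two boundary components. The kernel of $H_1(\del N;\Q)\to H_1(N;\Q)$ is Lagrangian. The graph of a symplectic map is transverse to it on a nonempty Zariski open subset of the symplectic group, and $\mathrm{Sp}(4,\Z)$ is Zariski dense. So we can choose the gluing map so that its graph on homology is transverse to this kernel. By Lemma \ref{lem_N} and the Mayer--Vietoris sequence, the resulting closed oriented manifold $M_1$ has $b_1(M_1)=1$, and $H_2(M_1;\Q)$ is spanned by the middle surface.

Let $M_0$ be the connected sum of $b$ copies of $M_1$, formed away from the copies $N_1,\dots,N_b$ of $N$. Their middle surfaces $S_1,\dots,S_b$ form a basis of $H_2(M_0;\Q)$. The complement $W$ of the $N_i$ is connected and has no sphere in its boundary. By a theorem of Myers \cite{Mye93}, $W$ contains a nulhomotopic knot $K$ whose exterior in $W$ is irreducible, boundary irreducible, atoroidal and anannular. Together with Lemma \ref{lem_N}, this shows that $M_0-K$ is irreducible and atoroidal. It is not Seifert fibered, so it is hyperbolic by Thurston's hyperbolization theorem.

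For large $n$, the manifold $M$ obtained by $1/n$ surgery on $K$ is hyperbolic, and these manifolds fall into infinitely many homeomorphism types. Since $K$ is nulhomologous in $W$, the surfaces $S_1,\dots,S_b$ form a basis of $H_2(M;\Q)$. Each of them satisfies the hypotheses of Theorem \ref{thm_local}. So every veering triangulation $\tau$ in $M$ has $e_\tau=0$.

It follows that $\sigma_\tau$ is empty, and so $\tau$ carries no surface by Theorem \ref{thm_landry}. By Theorem \ref{thm_dictionary}(c), no surface in $M$ is almost transverse to a pseudo-Anosov flow without perfect fits.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ordered hierarchies}\label{sec_hier}

In this section $\Gamma$ is residually torsion-free nilpotent, and $S$ is a nonempty taut surface in $M$.

\subsection{Signs}

The next lemma is the only place where the hypothesis on $\Gamma$ is used.

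\begin{lemma}\label{lem_signs}
There are a subset $\Gamma_+\subset\Gamma$ and, for each nontrivial subgroup $H\le\Gamma$, a nonzero homomorphism $w_H\colon H\to\Z$, such that:
\begin{enumerate}[label=(\alph*)]
\item no element lies in $\Gamma_+$ together with its inverse;
\item $w_{gHg^{-1}}(gag^{-1})=w_H(a)$ for all $g\in\Gamma$ and $a\in H$;
\item if $a\in H$ and $w_H(a)>0$, then $a\in\Gamma_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torsion-free lower central series of $\Gamma$ has trivial intersection, and its successive quotients are finitely generated free abelian groups. Refine it to a central series $\Gamma=\Gamma_1>\Gamma_2>\cdots$ with infinite cyclic quotients, and fix isomorphisms $\Gamma_n/\Gamma_{n+1}\cong\Z$. Let $\Gamma_+$ consist of the elements of $\Gamma_n$ with positive image in $\Gamma_n/\Gamma_{n+1}$, for all $n$. Given $H$, take the largest $n$ with $H\le\Gamma_n$, and let $w_H$ be the map $H\to\Gamma_n/\Gamma_{n+1}$. Properties (a) and (c) are immediate, and (b) holds because the series is central.
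\end{proof}

\subsection{The hierarchy and its flow}

Let $X_0=M$, and let $X_1$ be the taut sutured manifold obtained by decomposing $M$ along $S$. Suppose that $X_j$ has been defined for some $j\ge1$, and that its components are taut and $\pi_1$-injective in $M$. Let $Y$ be a component that is not a product. Then $\pi_1(Y)\ne1$, because a taut sutured ball is a product. So Lemma \ref{lem_signs} gives a nonzero class $w_Y\in H^1(Y;\Z)$. Use Theorem \ref{thm_gabai} to decompose $Y$ along a surface $S_Y$ dual to $w_Y$. Doing this for every such $Y$ defines $X_{j+1}$.

The complexity decreases at each step, so some $X_n$ is a product. We set $S_M=S$ and let $w_M\in H^1(M;\Z)$ be the class dual to $S$.

Each group $\pi_1(Y)$ above is undistorted in $\Gamma$. Indeed, if some component of $S$ is a fiber, then $X_1$ is already a product. Otherwise the components of $X_1$ contain no virtual fibers, and all the $\pi_1(Y)$ are quasiconvex.

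As in \cite[Construction 4.16]{Gab87b}, the decomposing surfaces assemble into cooriented branched surfaces
\[
\varnothing=B_0\subset S=B_1\subset B_2\subset\dots\subset B_n ,
\]
where cutting $M$ along $B_j$ gives $X_j$. Choose a smooth vector field that is positively transverse to $B_n$ and tangent to the interval fibers of the product $X_n$. Let $\Phi$ be its flow. We use three properties of $\Phi$.
\begin{enumerate}[label=(\roman*)]
\item Orbit segments that miss $B_n$ have bounded duration.
\item Crossing $B_j$ is an open condition. So a limit of orbit segments that miss $B_j$ also misses $B_j$, except possibly at its endpoints.
\item An orbit segment in $Y$ crosses $S_Y$ only positively. If it crosses $m$ times, and we close it up by a path of bounded length in $Y$, then $w_Y$ takes the value $m+O(1)$ on the resulting loop.
\end{enumerate}

\subsection{Quasimorphisms along orbits}

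Call a smooth function $f$ on the unit tangent bundle $T^1M$ \textbf{odd} if $f(-v)=-f(v)$. For $y,z\in\HH^3$, let $q_f(y,z)$ be the integral of the lift of $f$ over the unit tangent vectors of the geodesic segment from $y$ to $z$. This is a variant of the construction of Barge and Ghys \cite{BG88}. The function $q_f$ is $\Gamma$-invariant and antisymmetric, and $|q_f(y,z)|\le\|f\|_\infty\, d(y,z)$.

The sides of a geodesic triangle are paired off, outside a region of bounded size, into exponentially close segments with opposite orientations. Since $f$ is Lipschitz and odd, there is a constant $D$ such that
\begin{equation}\label{eq_defect}
|q_f(y,z)+q_f(z,z')-q_f(y,z')|\le D\qquad\text{for all } y,z,z'\in\HH^3 .
\end{equation}

A \textbf{level $j$ segment} is a lift to $\HH^3$ of an orbit segment of $\Phi$ whose interior misses $B_j$. We say that an odd function $f$ \textbf{controls level $j$} if there are $\epsilon,A>0$ such that
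\[
q_f(y,z)\ge\epsilon t-A
\]
for every level $j$ segment that runs from $y$ to $z$ in time $t$. By (i), the zero function controls level $n$. We will work back from level $n$ to level $0$.

\begin{lemma}\label{lem_qg}
Suppose that $f$ controls level $j+1$. Then level $j$ segments are uniform quasigeodesics. If $j=0$, then some odd function controls level $0$.
\end{lemma}

\begin{proof}
Consider a level $j$ segment that runs from $y$ to $z$ in time $t$. It projects into a component $Y$ of $X_j$. If $Y$ is a product then $t$ is bounded, so assume that it is not. Suppose that the segment crosses $S_Y$ exactly $m$ times. It is a concatenation of $m+1$ segments of level $j+1$, so \eqref{eq_defect} gives
\begin{equation}\label{eq_pieces}
q_f(y,z)\ge\epsilon t-(m+1)(A+D).
\end{equation}
Close up the segment as in (iii), giving $g\in\pi_1(Y)$. Since $\pi_1(Y)$ is undistorted, the word length of $g$ in $\pi_1(Y)$ is at most a constant multiple of $d(y,z)+1$. Since $w_Y$ is a homomorphism, the same bound holds for $m$. Now \eqref{eq_pieces} shows that $t$ is at most a constant multiple of $d(y,z)+1$. This applies to all subsegments, and $\Phi$ has bounded speed, so the first claim follows.

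If $j=0$, let $\eta$ be a closed 1-form on $M$ representing $w_M$, viewed as an odd function on $T^1M$. Then $q_\eta(y,z)=m+O(1)$. By \eqref{eq_pieces}, the function $f+(A+D)\eta$ controls level $0$.
\end{proof}

A \textbf{level $j$ orbit} is a complete lifted orbit whose projection misses $B_j$. Two quasigeodesic orbits are \textbf{opposite} if they have the same two endpoints, in opposite orders. The next lemma is where the choice of hierarchy matters.

\begin{lemma}[no opposite orbits]\label{lem_opposite}
Let $j\ge1$, and suppose that level $j$ segments are uniform quasigeodesics. Then no two level $j$ orbits are opposite.
\end{lemma}

\begin{proof}
Define the \emph{depth} of a level $j$ orbit to be the largest $k$ for which it is a level $k$ orbit. By (i), the depth is less than $n$. Suppose that there are opposite level $j$ orbits. Choose an opposite pair $o,o'$ for which the sum of the depths $k,k'$ is maximal. Then $o$ lies in a lift $\wt Y$ of a component $Y$ of $X_k$, and $o'$ lies in a lift $\wt Y'$ of a component $Y'$ of $X_{k'}$. Neither $Y$ nor $Y'$ is a product. Let $\gamma$ be the geodesic that shadows $o$, oriented like $o$.

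We claim that $o$ crosses lifts of $S_Y$ infinitely often in forward time. If not, then a forward ray of $o$ has level $k+1$. Take points going to infinity along $\gamma$, translate them back into a compact set, and pass to a limit of the translates of $o$ and $o'$. Both orbits stay a bounded distance from $\gamma$, so the limits are again opposite orbits. By (ii) their depths are at least $k+1$ and $k'$, which contradicts maximality. In the same way, $o'$ crosses lifts of $S_{Y'}$ infinitely often in backward time.

Let $H=\Stab(\wt Y)$ and $H'=\Stab(\wt Y')$. These groups act cocompactly on $\wt Y$ and $\wt Y'$. So $H\cap H'$ acts cocompactly on the intersection of any bounded neighborhoods of $\wt Y$ and $\wt Y'$, and such an intersection contains $\gamma$. Hence for every $s>0$ there is $g_s\in H\cap H'$ that takes $\gamma(0)$ to within a uniformly bounded distance of $\gamma(s)$.

By (iii), the value $w_H(g_s)$ differs by a bounded amount from the number of crossings made by the part of $o$ that shadows $\gamma([0,s])$. By the claim, $w_H(g_s)\to+\infty$. The orbit $o'$ runs along $\gamma([0,s])$ in the other direction, so in the same way $w_{H'}(g_s^{-1})\to+\infty$. Since $k,k'\ge1$, the classes $w_Y$ and $w_{Y'}$ are the ones given by Lemma \ref{lem_signs}. So for large $s$ both $g_s$ and $g_s^{-1}$ lie in $\Gamma_+$, which is impossible.
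\end{proof}

\begin{proposition}\label{prop_control}
Some odd function controls level $0$. In particular, $\Phi$ is quasigeodesic.
\end{proposition}

\begin{proof}
Let $j\ge1$, and suppose that level $j+1$ is controlled. We show that level $j$ is controlled. By Lemma \ref{lem_qg}, level $j$ segments are uniform quasigeodesics. Let $\mc A\subset T^1M$ be the set of unit tangent vectors to the oriented geodesics that shadow level $j$ orbits. It is compact by (ii), and it is disjoint from $-\mc A$ by Lemma \ref{lem_opposite}. So there is an odd function $f$ that equals $1$ on a neighborhood $U$ of $\mc A$.

There is a constant $R$ with the following property. If a level $j$ segment runs from $y$ to $z$, then the tangent vectors to the geodesic from $y$ to $z$ lie in $U$, except within distance $R$ of its endpoints. Otherwise we could take a limit of longer and longer segments and find a vector of $\mc A$ outside $U$. Therefore
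\[
q_f(y,z)\ge d(y,z)-2R(1+\|f\|_\infty).
\]
Level $j$ segments are uniform quasigeodesics, so $f$ controls level $j$.

By downward induction level $1$ is controlled, and Lemma \ref{lem_qg} with $j=0$ completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finishing the proof of Theorem \ref{thmb}}\label{sec_proofb}

\begin{theorem}\label{thm_carried}
Suppose that $\pi_1(M)$ is residually torsion-free nilpotent. Then every taut surface $S\subset M$ is carried up to isotopy by a veering triangulation in $M$.
\end{theorem}

\begin{proof}
Let $\Phi$ be the flow constructed from $S$ in Section \ref{sec_hier}, and let $f$ control level $0$. Let $\phi$ be the pseudo-Anosov flow obtained from $\Phi$ by Theorem \ref{thm_fl}.

Let $g\in\Gamma$ represent a closed orbit of $\phi$. Some lifted orbit of $\Phi$ runs from the repelling fixed point of $g$ to its attracting fixed point, so it stays a bounded distance from the axis of $g$. This has two consequences. First, since $f$ controls level $0$, for every $y\in\HH^3$ we have
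\begin{equation}\label{eq_positive}
q_f(y,g^my)\to+\infty\qquad\text{as } m\to+\infty .
\end{equation}
Second, since $\Phi$ is positively transverse to $S$, the numbers $w_M(g^m)$ are bounded below for $m>0$. Hence $w_M(g)\ge0$.

By invariance and antisymmetry, $q_f(y,g^{-m}y)=-q_f(y,g^my)$. So \eqref{eq_positive} shows that a positive iterate of one closed orbit of $\phi$ is never freely homotopic to a negative iterate of a closed orbit. By Theorem \ref{thm_fenley}(b), $\phi$ has no perfect fits.

Let $\tau$ be the veering triangulation associated to $\phi$. The class $[S]$ pairs nonnegatively with every closed orbit of $\phi$, so $[S]\in\C_\tau^\vee$ by Theorem \ref{thm_dictionary}(a). By Theorem \ref{thm_landry}, $\tau$ carries $S$ up to isotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
Let $\sigma$ be a top-dimensional face of $B_x(M)$. Choose a taut surface $S$ whose class lies in the interior of $\cone(\sigma)$. Theorem \ref{thm_carried} gives a veering triangulation $\tau$ with $[S]\in\cone(\sigma_\tau)$. The face $\sigma_\tau$ contains an interior point of $\sigma$, so it equals $\sigma$. The statement about flows follows from Theorems \ref{thm_landry} and \ref{thm_dictionary}.
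\end{proof}

\begin{proof}[Proof of Corollary \ref{corc}]
By \cite{Ago13,HW08}, a closed hyperbolic 3-manifold has an orientable finite cover $M'$ whose fundamental group embeds in a right-angled Artin group. Right-angled Artin groups are residually torsion-free nilpotent \cite{DK92}, and this property passes to subgroups. So Theorem \ref{thmb} applies to every finite cover $M''$ of $M'$.

Choose one veering triangulation for each of the finitely many top-dimensional faces of $B_x(M'')$. The cones over these faces cover $H_2(M'')$, so both conclusions follow from Theorem \ref{thm_landry}.
\end{proof}

\end{document}
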